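# Bernstein's inequality with the exact asymptotic variance for non-reversible Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Guillin and Wu proved Bernstein's inequality, with the exact asymptotic variance, for unbounded observables of reversible Markov processes. We remove reversibility. Under a Poincaré inequality we obtain an explicit bound that reduces to theirs in the reversible case. Under a singular-value gap alone, in continuous or discrete time, we keep the exact variance at the price of a time-independent logarithmic factor in the linear term. We show that this factor is necessary.

## 1. Setting and previous results

Let $(X_t)$ be a càdlàg Markov process on a Polish space, with invariant probability $\mu$, semigroup $P_t$ and generator $L$ on $L^2(\mu)$. We write $\mathbb P,\mathbb E$ for the stationary law and $\|\cdot\|$ for the $L^2(\mu)$ norm or operator norm. Put $\tilde f=f-\mu(f)$, and let $L^p_0$ be the centred functions in $L^p(\mu)$. For an initial law $\beta\ll\mu$, put $N_\beta=\|d\beta/d\mu\|$. For centred $g$, let

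$$S_t=\int_0^t g(X_u)\,du,\qquad \sigma^2=\lim_{t\to\infty}t^{-1}\operatorname{Var}S_t .$$

The sharp form of Bernstein's inequality is

$$\mathbb P_\beta\big(S_t>\sigma\sqrt{2tx}+Mx\big)\le N_\beta e^{-x},\qquad t,x>0. \tag{1}$$

By the central limit theorem, the coefficient $\sigma\sqrt2$ cannot be lowered. We will use the standard Chernoff implication

$$Ee^{\lambda Y}\le K\exp\frac{w\lambda^2}{2(1-M\lambda)}\ \ (0<\lambda<1/M)\quad\Longrightarrow\quad P\big(Y>\sqrt{2wx}+Mx\big)\le Ke^{-x}. \tag{2}$$

Define the energy

$$\mathcal E(f)=\limsup_{u\downarrow0}\frac1{2u}\mathbb E\big(f(X_u)-f(X_0)\big)^2 .$$

Then $\sqrt{\mathcal E}$ is a seminorm, possibly infinite, which does not increase under truncation. The energy equals $\langle -Lf,f\rangle$ on $D(L)$ and $\langle -L^*f,f\rangle$ on $D(L^*)$. For a reversible process it is the Dirichlet form.

**Reversible processes.** Assume the Poincaré inequality

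$$\|\tilde f\|^2\le c_P\,\mathcal E(f). \tag{P}$$

Lezaud [14] proved (1) for bounded $g$, with $M=c_P\|g\|_\infty$. Gao, Guillin and Wu [10] proved (1) whenever $M\ge0$ satisfies

$$\int g\tilde f^2\,d\mu\le M\,\mathcal E(f)\qquad\text{for all bounded $f$ of finite energy.} \tag{W}$$

Their theorems verify (W) from log-Sobolev, $\Phi$-Sobolev, transportation-information, Lyapunov or Lipschitz conditions.

**Non-reversible processes.** The spectral and functional-analytic bounds [3, 4, 11, 12, 16, 19] replace $\sigma^2$ by a proxy, such as the variance for the symmetrized process or a multiple of $\|g\|^2$. The weakest gap assumption among these is the singular-value gap, also called the iterated Poincaré inequality [5, 11]:

$$\|\tilde f\|\le\tau\|Lf\|,\qquad f\in D(L). \tag{G}$$

It follows from (P), with $\tau=c_P$. It also holds for hypocoercive processes and for some non-mixing ones. Answering a question of Huang and Li [11], Zhu [20] recently proved that (G) implies

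$$\mathbb P(|S_t|\ge tr)\le4\exp\Big(-\frac{tr^2}{\tau(64\|g\|^2+16\|g\|_\infty r)}\Big). \tag{3}$$

He also gave versions for chains and for unbounded observables, again with proxies.

These proxies can exceed $\sigma^2$ by an arbitrarily large factor. For $L=\partial^2+\omega\partial$ on the circle and $g=\cos$, we have $\sigma^2=(1+\omega^2)^{-1}$. The symmetrized variance is $1$, and the proxy in (3) is $16(1+\omega^2)^{-1/2}$.

Regeneration and cumulant methods [1, 2, 7, 13] reach the true variance, exactly or up to a constant, for chains satisfying conditions of drift and minorization type. They do not give the form (1), since they introduce a factor $\log t$ or more slowly decaying terms. To my knowledge, (1) has not previously been extended to non-reversible processes under (P) or (G).

## 2. New results

### Under a Poincaré inequality

Assume (P), and let $0\ne g\in L^2_0$. Let $G,G^*\in L^2_0$ solve $-LG=g$ and $-L^*G^*=g$, so that $\sigma^2=2\langle g,G\rangle>0$. Put

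$$J=\tfrac12(G^*-G),\qquad \delta=\|J\|,\qquad \gamma=\frac{2}{\sigma^2}\int g^-J^2\,d\mu .$$

Let $\kappa\le c_P\|g\|$ be the best constant in $|\langle g,f\rangle|\le\kappa\sqrt{\mathcal E(f)/c_P}$.

**Theorem 1.** *Assume (P), (W) and $\gamma<\infty$. Put $M'=M+\gamma+3\sqrt{\kappa\delta}$. Then, for all $t,x>0$,*

$$\mathbb P_\beta\big(S_t>\sigma\sqrt{2tx}+M'x+2\delta\big)\le N_\beta e^{-x}.$$

Neither reversibility nor a sector condition is assumed.

- For a reversible process $J=0$, and we recover the inequality of [10] with the same constant.
- One always has $2\delta\le\sigma\sqrt{2c_P}$. For bounded $g$ we can take $M=c_P\|g^+\|_\infty$, and $\gamma\le c_P\|g^-\|_\infty$. Hence $M'\le5c_P\|g\|_\infty$.
- If $g\in L^3$, then $\gamma<\infty$, because $P_t$ and $P_t^*$ decay exponentially on $L^3_0$ by interpolation.
- The derivations of (W) in [10] from log-Sobolev and $\Phi$-Sobolev inequalities for $\mathcal E$ do not use reversibility, so they apply unchanged.

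### Under a singular-value gap

Time may now be continuous or discrete. In discrete time, $L=P_1-I$, $\tau$ is a positive integer, and $\int_a^b$ means the sum over $a\le u<b$.

We allow any jointly measurable adapted additive functional, so $S_{t+u}=S_t+S_u\circ\theta_t$, with $\mathbb ES_t=0$. Its Feynman–Kac semigroup is $T_t^zf(x)=\mathbb E_x[e^{zS_t}f(X_t)]$. The size of $S$ is measured by a number $b>0$ such that

$$\|T_t^{\pm1/b}\|\le e^{t/\tau}\qquad\text{for all }t\ge\tau. \tag{E}$$

**Theorem 2.** *There is an absolute constant $C$ with the following property. Assume (G) and (E), and put $v=b^2/\tau$. Then $\sigma^2$ exists. For any $w>0$ with $w\ge\sigma^2$, set*

$$M=Cb\log(e+v/w).$$

*Then*

$$\|T_t^\lambda\|\le2\exp\frac{tw\lambda^2}{2(1-M|\lambda|)}\qquad(t\ge\tau,\ |\lambda|<1/M), \tag{4}$$

$$\mathbb P_\beta\big(S_t>\sqrt{2wtx}+Mx\big)\le2N_\beta e^{-x}\qquad(t,x>0). \tag{5}$$

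*If $|S_t|\le bt/\tau$ for all $t$, then (E) holds automatically, and one may take $v=\tau^{-1}\sup_{t\le\tau}\operatorname{Var}S_t$.*

When $\sigma>0$, the choice $w=\sigma^2$ gives (1) with prefactor $2$ and with $M$ independent of $t$. For bounded $g$, the choice $w=2\tau\|g\|^2$ recovers (3) up to absolute constants.

**Corollary 3.** *There is an absolute constant $C$ such that the following hold for $S_t=\int_0^tg(X_u)\,du$ with $\mu(g)=0$.*

*(a) If (G) holds and $g$ is bounded, then for all $t,x>0$,*

$$\mathbb P_\beta\left(S_t>\sigma\sqrt{2tx}+C\tau\|g\|_\infty\,x\log\Big(e+\min\Big\{\frac{\tau\|g\|^2}{\sigma^2},\frac t{\tau x}\Big\}\Big)\right)\le2N_\beta e^{-x}.$$

*(b) If $\|P_{t_0}\|_{L^2\to L^4}\le1$ and $\mu(e^{|g|/a})\le2$, the same bound holds with $\tau$ replaced by $t_0$ and both norms of $g$ replaced by $a$.*

Part (b) is an analogue of the log-Sobolev theorem of [10]. It covers the degenerate kinetic diffusions of [17], for which the log-Sobolev inequality for $\mathcal E$ fails.

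### Sharpness

Lezaud's theorem becomes false if $c_P$ is simply replaced by $C\tau$, even if a constant factor is allowed in the variance.

**Theorem 4.** *For each $K\ge1$ there are a continuous-time process satisfying (G) with $\tau=16$, and a centred $g$ with $|g|=1$ and $\sigma^2=2K^2/(e^K-1)$, with the following property. Fix $\alpha\ge1$ and let $K\ge K_0(\alpha)$. If, for some finite $B$,*

$$\mathbb P\big(S_t>\sqrt{2\alpha\sigma^2tx}+Mx+B\big)\le Be^{-x}\qquad\text{for all }t,x>0, \tag{6}$$

*then $M\ge c_\alpha K$, where $c_\alpha>0$ depends only on $\alpha$.*

Theorem 2 gives $M=O(K)$ for these processes, so its logarithm has the right order. Its hypotheses are also necessary for the operator bound (4).

**Proposition 5.** *Inequality (4) implies (E) for some $b$. In continuous time, if (4) holds with the same constants for all centred $g$ with $|g|\le1$, then (G) holds with some finite constant.*

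The constant $C$ produced by the proof of Theorem 2 is large, and I have not optimized it. The subgeometric case of [10, §6] is not treated here.

## 3. Proof of Theorem 1

As in hypocoercivity [4, 6], we modify the $L^2$ norm. Our modification has rank at most two and depends on $g$. It is chosen so that the exact variance appears.

Put $s=\sigma/\sqrt2$. Then

$$s^2=\langle g,G\rangle=\langle g,G^*\rangle=\mathcal E(G)=\mathcal E(G^*).$$

Hence $\langle g,J\rangle=0$ and $\mathcal E(J)\le s^2$. Also $s^2\le\kappa s/\sqrt{c_P}$, so

$$\delta\le\sqrt{c_P}\,s\le\kappa .$$

**Step 1: extending (W).** Suppose $f\in L^2_0$ has finite energy and $\int g^-f^2d\mu<\infty$. Apply (W) to the truncations of $f$, using dominated convergence for $g^-$ and Fatou's lemma for $g^+$. We find that $\int|g|f^2d\mu<\infty$ and that (W) holds for $f$. In particular, $\int|g|J^2d\mu<\infty$.

**Step 2: the evolution equation.** Fix $0<\lambda<1/M'$, so that $\lambda\delta<1/3$. Let $g_n=g\wedge n$ and $r_n=g-g_n$. Let $Q_t$ be the Feynman–Kac semigroup of $\lambda g_n$, which is strongly continuous on $L^2$. Put $h_t=Q_t1$. Then $0\le h_t\le e^{\lambda nt}$, and

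$$h_t=1+\lambda\int_0^tQ_ug_n\,du,\qquad h_{t+\eta}=P_\eta h_t+\lambda\int_0^\eta P_u(g_nh_{t+\eta-u})\,du .$$

The first identity shows that $t\mapsto h_t$ is $C^1$ in $L^2$. By dominated convergence, $t\mapsto g_nh_t$ is continuous in $L^2$. The second identity then gives $h_t\in D(L)$ and

$$\dot h=Lh+\lambda gh-\lambda r_nh .$$

**Step 3: the modified norm.** Write $m=\mu(h)$ and

$$N=\|h\|^2+4\lambda m\langle J,h\rangle .$$

Since $N\ge m^2+\|\tilde h\|^2-4\lambda\delta m\|\tilde h\|$, we have

$$N\ge(1-4\lambda^2\delta^2)m^2,\qquad N\ge(1-2\lambda\delta)\|h\|^2. \tag{7}$$

Moreover, $\frac12\dot N=\langle\dot h,h+2\lambda H\rangle$, where $H=mJ+\langle J,h\rangle$.

Put $y=\lambda ms$ and $q=\mathcal E(h-\lambda mG)^{1/2}$. Then

$$2\langle Lh,J\rangle=-\langle g,h\rangle-\langle Lh,G\rangle,\qquad q^2=\mathcal E(h)-\lambda m\langle g,h\rangle+\lambda m\langle Lh,G\rangle+y^2 .$$

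Using these identities and $\mu(g)=\langle g,J\rangle=0$, we obtain

$$\tfrac12\dot N=y^2-q^2+\lambda\int g(\tilde h+\lambda mJ)^2d\mu-\lambda^3m^2\int gJ^2d\mu+2\lambda^2\langle g,h\rangle\langle J,h\rangle+R_n. \tag{8}$$

The remainder satisfies

$$R_n=-\lambda\int r_nh(h+2\lambda H)\,d\mu\le\lambda^3\int r_nH^2d\mu\le\varepsilon_n\|h\|^2,$$

where $\varepsilon_n=2\lambda^3\int r_n(J^2+\delta^2)\,d\mu$. By Step 1, $\varepsilon_n\to0$.

**Step 4: the estimate.** We have

$$\tilde h+\lambda mJ=(\tilde h-\lambda mG)+\tfrac12\lambda m(G+G^*).$$

So this function has energy at most $(q+y)^2$, and the same is true of $h$. Also $|\langle g,h\rangle\langle J,h\rangle|\le\kappa\delta\,\mathcal E(h)$.

Put $p=\lambda M+2\lambda^2\kappa\delta$. Since $\delta\le\kappa$ and $3\lambda\sqrt{\kappa\delta}<1$,

$$p+\lambda\gamma+4\lambda^2\delta^2\le\lambda(M+\gamma)+6\lambda^2\kappa\delta\le\lambda M'<1 .$$

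By (8), Step 1 and (7),

$$\begin{aligned}\tfrac12\dot N&\le y^2-q^2+p(q+y)^2+\lambda\gamma y^2+3\varepsilon_nN\\&\le\Big(\frac1{1-p}+\lambda\gamma\Big)y^2+3\varepsilon_nN\\&\le\Big(\frac{\lambda^2s^2}{1-\lambda M'}+3\varepsilon_n\Big)N .\end{aligned}$$

The second line maximizes over $q$.

Now $N(0)=1$, and $(1-2\lambda\delta)^{-1/2}\le e^{2\lambda\delta}$ because $\lambda\delta<1/3$. Gronwall's lemma, (7), Cauchy–Schwarz and monotone convergence in $n$ give

$$\mathbb E_\beta e^{\lambda S_t}\le N_\beta\exp\Big(2\lambda\delta+\frac{t\sigma^2\lambda^2}{2(1-\lambda M')}\Big).$$

Apply (2). ∎

## 4. A lemma on ridge functions

Under (G), the variance no longer controls $\|G\|$, so the preceding argument fails. Instead we use positivity to bound the higher cumulants by the variance.

The reflection argument below follows ideas of Michelen and Sahasrabudhe [15]; see also Eremenko and Fryntov [9]. The coefficient estimate is the classical one for typically real functions [8, Chapter 2].

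**Lemma 6.** *Let $f$ be holomorphic in the unit disc and real on $(-1,1)$. Suppose that $f(0)=f'(0)=0$, that $|f|\le V$, and that*

$$\operatorname{Re}f(x+iy)\le f(x).$$

*Let $w>0$ satisfy $w\ge f''(0)$, and put $k=\log(e+V/w)$. Then*

$$f(x)\le\frac{wx^2}{2(1-80k|x|)}\qquad\text{for }|x|<\frac1{80k}.$$

*Proof.* By scaling, assume $V=1$. Then $|f'|\le4$ on $|z|\le3/4$. Write $u(\xi,\eta)=\operatorname{Re}f(\xi+i\eta)$, and fix $0<y\le1/4$. On the rectangle $|\xi|\le1/2$, $0\le\eta\le y$, consider the harmonic function

$$W(\xi,\eta)=u(\xi,\eta)-u(\xi,2y-\eta)+8y\,\frac{\cosh(\pi\xi/2y)}{\cosh(\pi/4y)}\cos\frac{\pi\eta}{2y}.$$

It vanishes on the top side. It is nonnegative on the bottom side by hypothesis. It is nonnegative on the vertical sides because

$$|u(\xi,\eta)-u(\xi,2y-\eta)|\le8(y-\eta)\le8y\cos(\pi\eta/2y).$$

By the maximum principle $W\ge0$, so $\partial_\eta W(\xi,y)\le0$. Since $\partial_\eta u=-\operatorname{Im}f'$, for $|\xi|\le1/4$ this gives

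$$\operatorname{Im}f'(\xi+iy)\ge-2\pi\frac{\cosh(\pi\xi/2y)}{\cosh(\pi/4y)}\ge-4\pi e^{-\pi/(8y)}.$$

Put $\rho=1/(20k)$. Since $k\ge1$, for $0<y\le\rho$ we have

$$4\pi y^{-1}e^{-\pi/(8y)}\le80\pi k\,e^{-5\pi k/2}\le e^{-k}\le w .$$

Thus $F(z)=f'(z)+wz=\sum_{n\ge1}c_nz^n$ has nonnegative imaginary part on the upper half of the circle $|z|=\rho$. Its coefficients are real, so

$$c_n\rho^n=\frac2\pi\int_0^\pi\operatorname{Im}F(\rho e^{i\theta})\sin n\theta\,d\theta .$$

From $|\sin n\theta|\le n\sin\theta$ we get $|c_n|\le nc_1\rho^{1-n}$, where $c_1\le2w$. For $n\ge3$, the $n$-th Taylor coefficient of $f$ is $c_{n-1}/n$, which has modulus at most $2w(20k)^{n-2}$. Therefore

$$f(x)\le\frac{wx^2}2\Big(1+4\sum_{j\ge1}(20k|x|)^j\Big)\le\frac{wx^2}{2(1-80k|x|)}.\qquad∎$$

## 5. Proof of Theorem 2

Let $\varepsilon$ be a small absolute constant with $1/\varepsilon\in\mathbb N$. Constants in $O(\cdot)$ are absolute and do not depend on $\varepsilon$. Put

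$$\ell=\tau/\varepsilon,\qquad r=\varepsilon^2/b,\qquad \Pi f=\mu(f).$$

### Step 1: an analytic eigenvalue

For $\phi,\psi\ge0$, the function $\lambda\mapsto\langle\phi,T_t^\lambda\psi\rangle$ is log-convex by Hölder's inequality. Also $|T_t^zf|\le T_t^{\operatorname{Re}z}|f|$. So (E) gives

$$\|T_t^z\|\le e^{b|\operatorname{Re}z|t/\tau}\qquad(t\ge\tau,\ |\operatorname{Re}z|\le1/b).$$

In the open strip, $z\mapsto T_t^z$ is bounded and weakly holomorphic, hence holomorphic. Its norm is at most $e^{10}$ when $|z|\le\varepsilon/b$ and $\tau\le t\le10\ell$. The Schwarz lemma gives

$$\|T_t^z-P_t\|=O(\varepsilon)\qquad(|z|<r,\ \tau\le t\le10\ell). \tag{9}$$

By (G), $L$ has closed range and its kernel consists of the constants. A Hilbert space contraction and its adjoint have the same fixed vectors, so $\ker L^*=\ker L$. Thus each $f\in L^2_0$ equals $-LF$ for some $F$ with $\|F\|\le\tau\|f\|$, and then $\int_\ell^{2\ell}P_tf\,dt=P_\ell F-P_{2\ell}F$. Together with (9), this shows that

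$$U_z:=\frac1\ell\int_\ell^{2\ell}T_t^z\,dt\qquad\text{satisfies}\qquad\|U_z-\Pi\|=O(\varepsilon)\quad(|z|<r). \tag{10}$$

The spectrum of $U_z$ therefore lies within $O(\varepsilon)$ of $\{0,1\}$. The Riesz projection

$$\Pi_z=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}(\zeta-U_z)^{-1}d\zeta=\Pi+O(\varepsilon)$$

is holomorphic and has rank one. If $\rho_z$ is the corresponding eigenvalue, then $\Pi_z=\lim_n(U_z/\rho_z)^n$. For real $z$ we have $\rho_z>0$, so $\Pi_z$ preserves positivity.

Put $h_z=\Pi_z1/\mu(\Pi_z1)$. The identity

$$\Pi_z1-1=\frac1{2\pi i}\oint(\zeta-U_z)^{-1}(U_z1-1)\frac{d\zeta}{\zeta-1}$$

gives

$$\|h_z-1\|=O(\|U_z1-1\|)=O(\varepsilon). \tag{11}$$

For $t\ge\tau$, the operator $T_t^z$ commutes with $U_z$. Hence

$$T_t^z\Pi_z=\Pi_zT_t^z=m_z(t)\Pi_z,\qquad m_z(t)=\mathbb E\big[e^{zS_t}h_z(X_t)\big].$$

We have $m_z(t+u)=m_z(t)m_z(u)$, and $m_z(t)=1+O(\varepsilon)$ on $[\tau,10\ell]$. Define $\Lambda(z)=\ell^{-1}\log m_z(\ell)$. This function is holomorphic for $|z|<r$, is real for real $z$, and vanishes at $0$. Writing $t=n\ell+t'$ with $\tau\le t'<\tau+\ell$ gives

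$$m_z(t)=(1+O(\varepsilon))\,e^{t\Lambda(z)}\qquad(t\ge\tau). \tag{12}$$

For $t=n\ell$ we have $m_z(t)=e^{t\Lambda(z)}$ exactly. Differentiate at $z=0$, using $h_0=1$ and $\mu(h_z)=1$. This gives $\Lambda'(0)=0$ and

$$t\Lambda''(0)=\mathbb E\big(S_t+h_0'(X_t)\big)^2-\|h_0'\|^2 .$$

By (E), $\mathbb ES_{t'}^2$ is bounded for $t'\in[\tau,\tau+\ell]$. It follows that $\sigma^2$ exists and equals $\Lambda''(0)$.

### Step 2: a bound uniform in time

We claim that

$$\|T_t^\lambda\|\le2e^{t\Lambda(\lambda)}\qquad(t\ge\tau,\ -r<\lambda<r). \tag{13}$$

The process need not mix, so this does not follow from spectral decomposition. We use positivity instead.

Write $T_t=T_t^\lambda$ and $K_t=T_t/m_\lambda(t)$. Put $h=h_\lambda$ and $h^*=\Pi_\lambda^*1$. These functions are nonnegative, lie within $O(\varepsilon)$ of $1$ in $L^2$, and satisfy $K_th=h$ and $K_t^*h^*=h^*$. By Chebyshev's inequality, the set

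$$A=\{|h-1|\le\sqrt\varepsilon,\ |h^*-1|\le\sqrt\varepsilon\}$$

has $\mu(A^c)=O(\varepsilon)$. On $A$, both $K_t1_A$ and $K_t^*1_A$ are at most $(1+\sqrt\varepsilon)/(1-\sqrt\varepsilon)$. Schur's test gives

$$\|1_AK_t1_A\|_{L^2\to L^2}\le1+O(\sqrt\varepsilon)\qquad\text{for all }t\ge\tau. \tag{14}$$

To handle $A^c$ we use a square function, in the spirit of Weis [18]. Let $\psi\ge0$ with $\|\psi\|=1$, and put

$$\Psi_0=\Big(\frac1\ell\int_\ell^{3\ell}(T_u\psi)^2du\Big)^{1/2},\qquad\Psi_1=\Big(\frac1\ell\int_{3\ell}^{4\ell}(T_u\psi)^2du\Big)^{1/2}.$$

Let $a$ be a unit vector of $L^2([3\ell,4\ell),du/\ell)$, and let $s\in[\ell,2\ell)$. By Cauchy–Schwarz and positivity,

$$\frac1\ell\int a(u)T_u\psi\,du=T_s\Big(\frac1\ell\int a(u)T_{u-s}\psi\,du\Big)\le T_s\Psi_0 .$$

Average over $s$, then take the supremum over a countable dense set of such $a$. This gives $\Psi_1\le U_\lambda\Psi_0$.

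By (9), $\|\Psi_0\|=O(1)$. By (10), $\|1_{A^c}U_\lambda\|\le\mu(A^c)^{1/2}+O(\varepsilon)$. Therefore

$$\frac1\ell\int_{3\ell}^{4\ell}\|1_{A^c}T_u\psi\|^2du=\|1_{A^c}\Psi_1\|^2=O(\varepsilon).$$

So there is $u\in[3\ell,4\ell)$ such that $\psi'=K_u\psi$ satisfies

$$\|\psi'\|\le1+O(\varepsilon),\qquad\|1_{A^c}\psi'\|=O(\sqrt\varepsilon).$$

The same argument applies to the adjoints. For any unit vector $\phi\ge0$, it gives $u'\in[3\ell,4\ell)$ such that $\phi'=K_{u'}^*\phi$ satisfies the same two bounds.

Fix $t_1>10\ell$, and let $Z=\sup_{\tau\le t\le t_1}\|K_t\|$, which is finite. For $10\ell<t\le t_1$, split $\phi'$ and $\psi'$ along $A$ and use (14):

$$\langle\phi,K_t\psi\rangle=\langle\phi',K_{t-u-u'}\psi'\rangle\le1+O(\sqrt\varepsilon)+O(\sqrt\varepsilon)Z .$$

The norm of a positivity-preserving operator can be tested on nonnegative functions. For $\tau\le t\le10\ell$, (9) gives $\|K_t\|\le1+O(\varepsilon)$. Hence $Z\le1+O(\sqrt\varepsilon)+O(\sqrt\varepsilon)Z$, and so $Z\le1+O(\sqrt\varepsilon)$ uniformly in $t_1$. With (12), this proves (13) once $\varepsilon$ is small enough. We now fix such an $\varepsilon$.

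### Step 3: the hypotheses of Lemma 6

For $t=n\ell$, (13) gives

$$e^{t\operatorname{Re}\Lambda(z)}\le\|T_t^z\|\le\|T_t^{\operatorname{Re}z}\|\le2e^{t\Lambda(\operatorname{Re}z)}.$$

Letting $n\to\infty$, we get $\operatorname{Re}\Lambda(z)\le\Lambda(\operatorname{Re}z)$.

Next we show that, for an absolute constant $C_1$,

$$|\Lambda(z)|\le C_1vr^2\qquad(|z|<r). \tag{15}$$

When $v=b^2/\tau$, this follows from $|\Lambda|\le1/\ell=\varepsilon^{-3}vr^2$.

Now suppose that $|S_t|\le bt/\tau$ and $v=\tau^{-1}\sup_{t\le\tau}\operatorname{Var}S_t$. For $t\le2\ell$ we have $|zS_t|\le2\varepsilon$. By the triangle inequality and stationarity,

$$(\mathbb E|zS_t|^2)^{1/2}\le\eta:=2r\sqrt{v\tau}/\varepsilon .$$

Thus $\|U_z1-1\|=O(\eta)$, and (11) gives $\|h_z-1\|=O(\eta)$. Consequently

$$m_z(\ell)-1=\mathbb E[e^{zS_\ell}-1-zS_\ell]+\mathbb E\big[(e^{zS_\ell}-1)(h_z(X_\ell)-1)\big]=O(\eta^2).$$

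This proves (15) in the second case.

### Step 4: conclusion

Apply Lemma 6 to $f(\zeta)=r^{-2}\Lambda(r\zeta)$. Here $f''(0)=\sigma^2$ and $V=C_1v$. We obtain

$$\Lambda(\lambda)\le\frac{w\lambda^2}{2(1-M|\lambda|)}\quad\text{for }|\lambda|<1/M,\qquad\text{whenever }M\ge80\varepsilon^{-2}b\log(e+C_1v/w).$$

With (13), this proves (4). Since $\mathbb E_\beta e^{\lambda S_t}\le N_\beta\|T_t^\lambda\|$, (2) gives (5) for $t\ge\tau$.

For $t<\tau$, write $S_t=S_{t+\tau}-S_\tau\circ\theta_t$. Hölder's inequality and (E) give $\mathbb Ee^{S_t/(3b)}\le e$. Hence

$$\mathbb P_\beta(S_t>6bx)\le N_\beta\,\mathbb P(S_t>6bx)^{1/2}\le\sqrt e\,N_\beta e^{-x}.$$

This gives (5) provided $C\ge6$. ∎

### Proof of Corollary 3

In both parts we take $w=\sigma^2+b^2x/t$ in (5). Then

$$\sqrt{2wtx}\le\sigma\sqrt{2tx}+\sqrt2\,bx,\qquad v/w\le\min\{v/\sigma^2,\ t/(\tau x)\}.$$

For (a), take $b=\tau\|g\|_\infty$ and note that $\operatorname{Var}S_t\le t^2\|g\|^2$, so that $v\le\tau\|g\|^2$.

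For (b), it suffices to check (G) and (E) with $\tau=3t_0$ and $b=24t_0a$.

For bounded centred $f$, expand $\|1+\eta P_{t_0}f\|_4\le\|1+\eta f\|_2$ to second order in $\eta$. This gives $\|P_{t_0}-\Pi\|\le1/\sqrt3$. Hence $\|\tilde f\|\le t_0\|Lf\|+\|\tilde f\|/\sqrt3$ for $f\in D(L)$, which implies (G).

By interpolation with $L^1$, the operator $P_{t_0}$ is a contraction $L^{4/3}\to L^{8/5}$ and $L^{8/5}\to L^{16/7}$. By duality, $\|P_{2t_0}^*\|_{L^2\to L^4}\le1$.

Let $t\in[\tau,2\tau]$. Every $u\in[0,t]$ satisfies $u\ge2t_0$ or $t-u\ge t_0$. So for $\phi,\psi\ge0$, the inequalities of Jensen and Hölder give

$$\langle\phi,T_t^{\pm1/b}\psi\rangle\le\frac1t\int_0^t\mu\big(P_u^*\phi\cdot e^{t|g|/b}\cdot P_{t-u}\psi\big)\,du\le\|e^{t|g|/b}\|_4\|\phi\|\|\psi\|\le2^{1/4}\|\phi\|\|\psi\| .$$

Every $t\ge\tau$ is a sum of $\lfloor t/\tau\rfloor$ times in $[\tau,2\tau]$, so (E) follows. ∎

## 6. Proofs of sharpness

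### Proof of Theorem 4

**The process.** We use a variant of the zig-zag process. A particle $Y_t$ moves on the circle $\mathbb R/2K\mathbb Z$ with velocity $\nu_t\in\{\pm1\}$. Call its distance $|Y_t|\in[0,K]$ from $0$ its height. While the height increases, the velocity reverses at rate $1$. While the height decreases, it does not reverse. At each visit to $0$, the velocity is resampled uniformly. Put $X_t=(Y_t,\nu_t)$ and $g(y,\nu)=\nu$.

The excursions from $0$ are i.i.d. With $\xi$ a standard exponential variable and an independent fair sign, the duration of an excursion and its contribution to $S$ are

$$D=2\min(\xi,K),\qquad\Delta=\pm2K\,1_{\{\xi\ge K\}}.$$

The mean occupation density of an excursion at an ascending state is $\frac12e^{-|y|}$. At a descending state it is $\frac12(e^{-|y|}-e^{-K})+\frac12e^{-K}$, which is the same. So $\mu$ has density proportional to $e^{-|y|}$, with uniform velocity, and $\mu(g)=0$. By Wald's identity and the renewal theorem,

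$$\sigma^2=E\Delta^2/ED=2K^2/(e^K-1).$$

**The gap.** Let $H\le2K$ be the first positive time at which $Y$ visits $0$. For bounded centred $f$, put $F(x)=\mathbb E_x\int_0^Hf(X_u)\,du$. The integral of $f$ over a full excursion has mean zero. Wald's identity therefore gives $F-P_tF=\int_0^tP_uf\,du$, that is, $-LF=f$.

Up to a null set, the state space consists of four copies of $(0,K)$, parametrized by height. Start at height $a$. Before time $H$, the process passes each state at most once and at unit speed. It reaches height $a'$ with probability at most $e^{-(a'-a)^+}$.

Multiplication by $e^{-a/2}$ identifies $L^2(\mu)$, up to a constant, with $L^2$ of Lebesgue measure. In these coordinates the kernel of $f\mapsto F$ is at most

$$e^{-a/2}\,e^{-(a'-a)^+}\,e^{a'/2}=e^{-|a-a'|/2}.$$

Schur's test on the four copies gives $\|F\|\le16\|f\|$. Since $L$ is closed, the equation $-LF=f$ is solvable with this bound for every $f\in L^2_0$. In particular, $\ker L=\ker L^*$ consists of the constants. Thus (G) holds with $\tau=16$.

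**The lower bound.** Choose $c>0$ with $\cosh c-1>\alpha c^2$. Put

$$\lambda=\frac c{2K},\qquad q=e^{-K}(\cosh c-1),\qquad\eta=\frac q{2+2Kq}.$$

Then $Ee^{\lambda\Delta}=1+q$ and $E[De^{\lambda\Delta}]\le2+2Kq$. Using $e^{-\eta D}\ge1-\eta D$, we get $Ee^{\lambda\Delta-\eta D}\ge1$.

So $e^{\lambda S_u-\eta u}$, sampled at successive visits to $0$, is a submartingale. Stop it at the first visit after time $t$. This visit occurs by time $t+2K$, so the stopped process is bounded. Optional stopping gives

$$\liminf_{t\to\infty}t^{-1}\log\mathbb Ee^{\lambda S_t}\ge\eta .$$

Suppose that (6) holds with $\lambda M\le1/4$. Since $\lambda\sqrt{2\alpha\sigma^2tx}\le\alpha\sigma^2\lambda^2t+x/2$,

$$\mathbb P\big(\lambda S_t-\alpha\sigma^2\lambda^2t-\lambda B>3x/4\big)\le Be^{-x}.$$

Integrating shows that $e^{-\alpha\sigma^2\lambda^2t}\,\mathbb Ee^{\lambda S_t}$ is bounded in $t$. Hence $\eta\le\alpha\sigma^2\lambda^2$. However, as $K\to\infty$,

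$$\frac{\eta}{\sigma^2\lambda^2}\longrightarrow\frac{\cosh c-1}{c^2}>\alpha .$$

For large $K$ this is a contradiction. Therefore $M>1/(4\lambda)=K/(2c)$. ∎

### Proof of Proposition 5

Inequality (4) gives $\|T_t^{\pm\lambda}\|\le e^{ct}$ for $t\ge\tau$, for some $\lambda,c>0$. Log-convexity in $\lambda$ then gives (E) for large $b$.

For the second claim, choose $\lambda>0$ small and then $t$ large, so that $\|T_t^\lambda\|\le\frac12e^{\lambda t/2}$ for every $g=1_A-\mu(A)$. If $\mu(A)\le1/2$, the operator

$$Qf(x)=\mathbb E_x\big[e^{-\lambda\int_0^t1_{A^c}(X_u)du}f(X_t)\big]=e^{-\lambda t\mu(A^c)}\,T_t^\lambda f(x)$$

has norm at most $1/2$.

Let $h\in D(L)$ have median $m$. Take $f=(h-m)^\pm$ and $A=\{f>0\}$. For $u\le t$,

$$\mathbb E\big(f(X_u)-f(X_0)\big)^2\le2\langle\tilde h,h-P_uh\rangle\le2t\|\tilde h\|\|Lh\|=:\eta^2 .$$

Also $f(X_0)1_{A^c}(X_u)\le|f(X_u)-f(X_0)|$. Hence

$$\tfrac12\|f\|\le\|f-Qf\|\le(1+\lambda t)\eta .$$

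Summing the squares over the two signs gives $\|\tilde h\|^2\le8(1+\lambda t)^2\eta^2$. This is (G) with constant $16t(1+\lambda t)^2$. ∎
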